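# A linear calculus for intuitionistic Strong Löb logic: optimal termination and cut-elimination

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a sequent calculus for the intuitionistic Strong Löb logic $\mathsf{iSL}$ in which every backward rule application deletes a connective and duplicates nothing. Any branch of any backward proof search from a sequent with $n$ connectives thus ends within $n$ steps, whereas branches in $\mathsf{G4iSLt}$ can be exponentially long. The calculus has the subformula property and a direct syntactic cut-elimination procedure, and its linear bound is optimal. Its sequents have a third component. We show that some such device is necessary: on ordinary sequents, no schematic calculus with contexts has both the subformula property and strong termination. As an application, we construct uniform Lyndon interpolants for $\mathsf{iSL}$ of singly exponential size, and prove a matching lower bound.

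**Keywords:** Intuitionistic provability logic, Cut-elimination, Backward proof search, Subformula property, Uniform interpolation.

## 1 Introduction

Adding the axiom $(\Box\varphi\to\varphi)\to\varphi$ to the intuitionistic modal logic $\mathsf{iK}$ gives the intuitionistic Strong Löb logic $\mathsf{iSL}$. Its theorems include the Gödel-Löb axiom and the completeness axiom $\varphi\to\Box\varphi$, and it appears in the study of provability in Heyting Arithmetic and its extensions [2,17].

Sequent calculi for $\mathsf{iSL}$ face two sources of duplication. The usual left implication rule copies its principal formula into a premise, and the modal rule copies its "diagonal formula" $\Box\varphi$ into the antecedent. Both obstruct termination, and the second also obstructs cut-elimination.

Van der Giessen and Iemhoff [10] gave the first sequent calculi for $\mathsf{iSL}$. Shillito, van der Giessen, Goré and Iemhoff [15] then introduced $\mathsf{G4iSLt}$, based on Dyckhoff's $\mathsf{G4ip}$ [4]. They proved cut-elimination directly, and showed that backward proof search is *strongly terminating*: it stops whatever rules are chosen. However, $\mathsf{G4iSLt}$ lacks the subformula property, and its branches can be exponentially long. Fiorentini and Ferrari [7] later obtained termination together with the subformula property, by dividing proof search in a $\mathsf{G3}$-style calculus into blocked and unblocked phases. Their completeness proof builds countermodels, and we know of neither a linear bound nor a syntactic cut-elimination procedure for their calculus.

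Here, we present the calculus $\mathsf{LSL}$. Its sequents $\Theta;\Gamma\Rightarrow\Delta$ carry a *store* $\Theta$ of formulae assumed at all strictly later worlds. These sequents and the non-modal rules are those of the intuitionistic calculus $\mathsf{LSJ}$ of Ferrari, Fiorentini and Fiorino [6]. Linear-depth calculi are also known for intuitionistic epistemic logic [8]. To capture $\mathsf{iSL}$ we add one rule, which has no diagonal formula. Below, $\Gamma^\circ$ is $\Gamma$ with the outermost box removed from each boxed member.

$$\frac{\emptyset;\Theta,\Gamma^\circ\Rightarrow\varphi}{\Theta;\Gamma\Rightarrow\Box\varphi,\Delta}$$

Our results strengthen those of [15] and [7] as follows.

1. Every backward search from a sequent with $n$ connectives stops within $n$ steps on each branch, and visits only subformulae (Theorem 2). No analytic schematic calculus improves on this by more than a constant factor (Theorem 3).
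2. Cut is eliminable by a direct syntactic argument (Theorems 4 and 5). To our knowledge this is new even for $\mathsf{LSJ}$.
3. We settle whether all this can be had on ordinary sequents. For schematic calculi with contexts it cannot, even with no bound on the length of branches (Theorem 6). If the subformula property is given up, a linear bound is attainable using fresh variables (Theorem 7).
4. Uniform interpolation for $\mathsf{iSL}$ was proved in [5,13]. We obtain uniform *Lyndon* interpolants with $2^{O(n)}$ distinct subformulae, and show that this is optimal (Theorems 8 and 9).

Section 2 introduces the calculus and Section 3 its admissible rules. Sections 4 and 5 treat termination and cut-elimination. Section 6 concerns ordinary sequents, and Section 7 interpolation.

## 2 Preliminaries

We fix the syntax and semantics of $\mathsf{iSL}$, then define our calculus and show that it captures the logic.

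### 2.1 Syntax

Formulae are built from variables $p,q,\dots$ and $\bot$ using the *connectives* $\land,\lor,\to,\Box$. We put $\neg\varphi:=\varphi\to\bot$ and $\top:=\neg\bot$. Capital Greek letters denote finite multisets of formulae. We write $|\cdot|$ for the number of occurrences of connectives in a formula, multiset or sequent.

An occurrence of a subformula is *positive* if it lies in the left argument of an even number of implications, and *negative* otherwise. Its *depth* is the number of connectives above it in the syntax tree. We write $\vdash\varphi$ if $\varphi$ is a theorem of $\mathsf{iSL}$.

### 2.2 Kripke semantics

**Definition 1.** A *model* is a finite non-empty poset $(W,\le)$ with an upward closed valuation and a relation $R\subseteq{<}$ such that $w\le v\mathrel{R}u\le t$ implies $wRt$. Forcing is intuitionistic for $\bot,\land,\lor,\to$, and $w\Vdash\Box\varphi$ iff $v\Vdash\varphi$ whenever $wRv$.

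Forcing is persistent along $\le$. In particular, a world forcing $\Gamma^\circ$ forces $\Gamma$.

We use the known fact that $\vdash\varphi$ iff $\varphi$ holds in all models ([2,17]; see [15, Section 2.3]). The finite models of those papers allow $\le$ to be a preorder, and do not require the $R$-successors of a world to be upward closed. Closing them upwards and identifying $\le$-equivalent worlds gives a model in our sense without changing forcing.

### 2.3 Sequent calculus

A *sequent* $\Theta;\Gamma\Rightarrow\Delta$ has a *store* $\Theta$, an *antecedent* $\Gamma$ and a *succedent* $\Delta$. Polarities are reversed in the store and the antecedent. A world $w$ *refutes* the sequent if $w$ forces $\Gamma$, every $v>w$ forces $\Theta$, and $w$ forces no member of $\Delta$. A sequent is *valid* if no world of any model refutes it.

The rules of $\mathsf{LSL}$ are in Figure 1. Bracketed premises are *jump* premises, and all others are *local*. A *premise of $S$* is a premise of some rule instance with conclusion $S$. The *height* of a derivation is the number of nodes on its longest branch.

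$$(\bot\text{L})\ \frac{}{\Theta;\Gamma,\bot\Rightarrow\Delta}\qquad\qquad(\text{IdP})\ \frac{}{\Theta;\Gamma,p\Rightarrow p,\Delta}$$

$$(\land\text{L})\ \frac{\Theta;\Gamma,\varphi,\psi\Rightarrow\Delta}{\Theta;\Gamma,\varphi\land\psi\Rightarrow\Delta}\qquad(\land\text{R})\ \frac{\Theta;\Gamma\Rightarrow\varphi,\Delta\qquad\Theta;\Gamma\Rightarrow\psi,\Delta}{\Theta;\Gamma\Rightarrow\varphi\land\psi,\Delta}$$

$$(\lor\text{L})\ \frac{\Theta;\Gamma,\varphi\Rightarrow\Delta\qquad\Theta;\Gamma,\psi\Rightarrow\Delta}{\Theta;\Gamma,\varphi\lor\psi\Rightarrow\Delta}\qquad(\lor\text{R})\ \frac{\Theta;\Gamma\Rightarrow\varphi,\psi,\Delta}{\Theta;\Gamma\Rightarrow\varphi\lor\psi,\Delta}$$

$$({\to}\text{L})\ \frac{\Theta;\Gamma,\psi\Rightarrow\Delta\qquad\Theta,\psi;\Gamma\Rightarrow\varphi,\Delta\qquad[\,\psi;\Theta,\Gamma\Rightarrow\varphi\,]}{\Theta;\Gamma,\varphi\to\psi\Rightarrow\Delta}$$

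$$({\to}\text{R})\ \frac{\Theta;\Gamma,\varphi\Rightarrow\psi,\Delta\qquad[\,\emptyset;\Theta,\Gamma,\varphi\Rightarrow\psi\,]}{\Theta;\Gamma\Rightarrow\varphi\to\psi,\Delta}\qquad(\Box\text{R})\ \frac{[\,\emptyset;\Theta,\Gamma^\circ\Rightarrow\varphi\,]}{\Theta;\Gamma\Rightarrow\Box\varphi,\Delta}$$

**Fig. 1.** The sequent calculus $\mathsf{LSL}$.

Every premise $T$ of $S$ satisfies $|T|<|S|$. A sequent is *initial* if it is an instance of $(\bot\text{L})$ or (IdP). It is *flat* if it is not initial and no member of its antecedent or succedent is a conjunction or a disjunction.

The store does the work of the diagonal formula. For example, $\emptyset;\Box p\to p\Rightarrow p$ follows by $({\to}\text{L})$ from $\emptyset;p\Rightarrow p$ and the two sequents $p;\emptyset\Rightarrow\Box p,p$ and $p;\emptyset\Rightarrow\Box p$. Each of these two follows from $\emptyset;p\Rightarrow p$ by $(\Box\text{R})$.

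**Lemma 1.** *Consider a rule instance with conclusion $S=(\Theta;\Gamma\Rightarrow\Delta)$, and a world $w$.*

1. *If $w$ refutes $S$, then either $w$ refutes a local premise, or some $v>w$ refutes the jump premise, with $wRv$ if the rule is $(\Box\text{R})$.*
2. *If $w$ refutes a local premise, then it refutes $S$.*
3. *If $w$ refutes the jump premise, then it forces $\Theta,\Gamma$, and also $\Gamma^\circ$ if the rule is $(\Box\text{R})$.*

*Proof.* For (1), initial sequents are never refuted, and the rules for $\land$ and $\lor$ are clear. Note that every $v>w$ forces $\Theta,\Gamma$.

- For $({\to}\text{R})$, take $v\ge w$ forcing $\varphi$ but not $\psi$. It refutes the local premise if $v=w$, and the jump premise otherwise.
- For $(\Box\text{R})$, an $R$-successor of $w$ not forcing $\varphi$ refutes the premise.
- For $({\to}\text{L})$, if $w\Vdash\psi$ then $w$ refutes the first premise. Otherwise $w\nVdash\varphi$, and we take a maximal $v\ge w$ with $v\nVdash\varphi$. All $u>v$ force $\varphi$, hence $\psi$. So $v$ refutes the second premise if $v=w$, and the third otherwise.

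Items (2) and (3) follow by inspection. For the last two premises of $({\to}\text{L})$, observe that $w\Vdash\varphi\to\psi$ whenever $w\nVdash\varphi$ and all $v>w$ force $\psi$. ∎

We build countermodels by *gluing*. Take finitely many worlds $w_i$ from disjoint models, some of them marked as *modal*, and a set $V$ of variables forced by every $w_i$. Keep the worlds $u\ge w_i$, and add a least world $\rho$ at which exactly the variables in $V$ hold. Put $\rho Ru$ iff $u\ge w_i$ for some modal $w_i$, or $w_iRu$ for some $i$. The result is a model, in which forcing at the old worlds is unchanged.

**Lemma 2 (Gluing).** *Let $S=(\Theta;\Gamma\Rightarrow\Delta)$ be flat. The world $\rho$ refutes $S$ provided that:*

1. *every $w_i$ forces $\Theta,\Gamma$, and every modal $w_i$ forces $\Gamma^\circ$;*
2. *every jump premise of $S$ is refuted by some $w_i$, which is modal if the premise comes from $(\Box\text{R})$;*
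3. *$V$ contains all variables that are members of $\Gamma$, and none that are members of $\Delta$.*

*Proof.* All worlds above $\rho$ force $\Theta$ by (1). Variables are handled by (3), and $\bot\notin\Gamma$.

If $\varphi\to\psi\in\Gamma$, then it holds at all $u>\rho$. Also $\varphi$ fails at some $w_i$ by (2), hence at $\rho$. So $\rho\Vdash\varphi\to\psi$. If $\Box\varphi\in\Gamma$, then (1) and the definition of $R$ give $\rho\Vdash\Box\varphi$.

An implication in $\Delta$ fails at some $w_i$, hence at $\rho$. If $\Box\varphi\in\Delta$, then $\varphi$ fails at a modal $w_i$, and $\rho Rw_i$. ∎

**Theorem 1.** *A sequent $S=(\Theta;\Gamma\Rightarrow\Delta)$ is provable in $\mathsf{LSL}$ iff it is valid, iff*
$$\vdash\textstyle\big(\bigwedge\Gamma\land(\bigvee\Delta\to\bigwedge\Theta)\big)\to\bigvee\Delta .$$
*In particular, $\emptyset;\emptyset\Rightarrow\varphi$ is provable iff $\vdash\varphi$.*

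*Proof.* Provable sequents are valid by Lemma 1(1). We refute each unprovable $S$ by induction on $|S|$. If some local premise of $S$ is unprovable, use Lemma 1(2). Otherwise $S$ is flat and all its jump premises are unprovable. Glue worlds refuting them, marking as modal those for $(\Box\text{R})$, and let $V$ consist of the variables that are members of $\Gamma$. By Lemmas 1(3) and 2, $\rho$ refutes $S$.

A world refuting $S$ falsifies the displayed formula. Conversely, let $w$ force its antecedent but not $\bigvee\Delta$. Then a maximal $v\ge w$ not forcing $\bigvee\Delta$ refutes $S$. ∎

## 3 Admissible rules in $\mathsf{LSL}$

This section prepares for cut-elimination. Its arguments are syntactic and do not use Theorem 1.

**Lemma 3.** *Weakening (Wkn) in each of the three components is admissible, and so are the following rules.*
$$(\boxtimes)\ \frac{\Theta;\Gamma,\Box\varphi\Rightarrow\Delta}{\Theta;\Gamma,\varphi\Rightarrow\Delta}\qquad\qquad(\text{CtrP})\ \frac{\Theta;\Gamma,p,p\Rightarrow\Delta}{\Theta;\Gamma,p\Rightarrow\Delta}$$

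*Proof.* In each case we use induction on height. Initial sequents remain initial. Otherwise we apply the induction hypothesis to the premises, where needed, and reapply the last rule.

Only $(\boxtimes)$ below $(\Box\text{R})$ needs comment. The given premise contains $\varphi$ where we need $\varphi^\circ$. These coincide unless $\varphi$ is boxed, and then the induction hypothesis applies. ∎

**Lemma 4 (Invertibility).** *If $S$ is provable, then so is every local premise of $S$.*

*Proof.* We proceed in three steps, each by induction on height. If the formula to be decomposed is principal in the last rule, the desired sequent is one of its premises. If the last rule is initial, so is the desired sequent. Otherwise we apply the induction hypothesis to the local premises and reapply the last rule. It remains to supply the jump premise, if there is one.

*Step 1.* In the antecedent, we may replace $\varphi\land\psi$ by $\varphi,\psi$, or $\varphi\lor\psi$ by either disjunct, or $\varphi\to\psi$ by $\psi$. The replaced formula is not boxed, so it occurs in the antecedent of the jump premise. Apply the induction hypothesis there. If the last rule is $(\Box\text{R})$, also apply $(\boxtimes)$ to those new formulae which are boxed.

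*Step 2.* We may pass from $\Theta;\Gamma,\varphi\to\psi\Rightarrow\Delta$ to $\Theta,\psi;\Gamma\Rightarrow\varphi,\Delta$. The required jump premise is the given one with $\psi$ in place of $\varphi\to\psi$ in the antecedent. Step 1 provides it.

*Step 3.* We may pass to a local premise of $(\land\text{R})$, $(\lor\text{R})$ or $({\to}\text{R})$. Jump premises discard the side formulae of the succedent, so the required one is the given one or a weakening of it. ∎

The next lemma moves a consequence of $\Theta,\Gamma$ upwards through a rule.

**Lemma 5 (Transfer).** *Let $T=(\Theta';\Gamma'\Rightarrow\Delta')$ be a premise of $\Theta;\Gamma\Rightarrow\Delta$, and let $\Xi;\Theta,\Gamma\Rightarrow\chi$ be provable. Then:*

1. *$\Xi;\Theta',\Gamma'\Rightarrow\chi$ is provable;*
2. *if $T$ is a jump premise, then $\Xi,\Theta';\Gamma'\Rightarrow\chi,\Delta'$ is provable.*

*Proof.* The multiset $\Theta',\Gamma'$ either equals $\Theta,\Gamma$, or arises from it by adding a formula, by unboxing some members, or by a replacement from Step 1 above. So (1) follows from Lemmas 3 and 4.

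For $({\to}\text{R})$ and $(\Box\text{R})$ we have $\Theta'=\emptyset$, and (2) is a weakening of (1). For $({\to}\text{L})$, write $\Gamma=\Gamma_0,\varphi\to\psi$. Step 2 turns $\Xi;\Theta,\Gamma_0,\varphi\to\psi\Rightarrow\chi$ into $\Xi,\psi;\Theta,\Gamma_0\Rightarrow\varphi,\chi$, as required. ∎

## 4 Naive backward proof search terminates in linearly many steps

### 4.1 The upper bound

**Theorem 2.** *Apply rules of $\mathsf{LSL}$ backwards, in any order, to a sequent $S$ with $n$ symbols.*

1. *Every branch contains at most $|S|$ applications of non-initial rules.*
2. *Every sequent reached consists of pairwise disjoint subformula occurrences of $S$, with their polarities in $S$. There are at most $3^n$ such sequents.*
3. *Provability of $S$ is decidable in time $2^{O(n)}$, and also in space $O(n\log n)$.*

*Proof.* Item (1) holds because $|T|<|S|$ for each premise $T$ of $S$. The first part of (2) follows by inspecting the rules. Such a sequent is determined by marking each occurrence in $S$ as absent, stored, or present outside the store. In the last case, its polarity determines the side.

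For the time bound, tabulate these sequents in order of size. For the space bound, search depth-first. Record only the principal occurrence and the premise chosen at each step of the current branch, and recompute the current sequent from this record. ∎

For comparison, put $\psi_0=q$ and $\psi_{j+1}=(p\lor p)\to\psi_j$. In the presence of $p$, one application of $(\lor{\to}\text{L})$ and two of $(p{\to}\text{L})$ in $\mathsf{G4iSLt}$ replace $\psi_{j+1}$ by two copies of $\psi_j$. So the sequent $p,\psi_n\Rightarrow\bot$, which has $2n$ connectives, has a search branch with $3(2^n-1)$ steps.

### 4.2 The lower bound

A *schematic calculus* consists of finitely many rule schemas, over sequents with any fixed number of components. Schemas are built from variables for formulae, for propositional variables and for multisets. A multiset variable may be prefixed by $\Box$, or restricted to non-boxed formulae. There are no other side conditions.

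The calculus is *analytic* if, in each schema, every expression in a premise is a subexpression of an expression in the conclusion. Both $\mathsf{G4iSLt}$ and $\mathsf{LSL}$ are schematic: write $\Gamma$ as $\Phi,\Box\Sigma$ and $\Gamma^\circ$ as $\Phi,\Sigma$, with $\Phi$ non-boxed. The calculus $\mathsf{LSL}$ is analytic.

For an analytic schematic calculus, fix $k\ge1$ bounding the depth of all subexpressions in its schemas.

**Lemma 6.** *In every rule instance:*

1. *each formula in a premise occurs in the conclusion at depth at most $k$;*
2. *if $\xi$ is a disjunction or implication occurring in the conclusion only at depth greater than $k$, then replacing $\xi$ by $\bot$ throughout gives another rule instance.*

*Proof.* Item (1) is immediate. For (2), no subexpression of the schema is instantiated by $\xi$. So all occurrences of $\xi$ lie strictly inside the formulae substituted for variables, and we can perform the replacement there. This does not alter their main connectives, so restrictions on variables are respected. ∎

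**Theorem 3.** *In any analytic schematic calculus whose provable formulae are the theorems of $\mathsf{iSL}$, every proof of $\Box^n(p\to p)$ has height at least $n/k$.*

*Proof.* Suppose a proof has height $h$ with $kh<n$. By Lemma 6(1), in each of its sequents $p\to p$ occurs only at depth at least $n-k(h-1)>k$. By Lemma 6(2), replacing $p\to p$ by $\bot$ gives a proof of $\Box^n\bot$. But this formula fails at the root of a chain of $n+1$ worlds with $R={<}$. ∎

## 5 Cut-elimination for $\mathsf{LSL}$

We treat additive cut together with a second rule, which cuts a formula out of the store. The left premise of this rule may assume the cut formula at later worlds, as in Löb's rule.

**Theorem 4 (Admissibility of cut).** *The following rules are admissible in $\mathsf{LSL}$.*
$$(\text{Cut})\ \frac{\Theta;\Gamma\Rightarrow\chi,\Delta\qquad\Theta;\Gamma,\chi\Rightarrow\Delta}{\Theta;\Gamma\Rightarrow\Delta}\qquad(\text{LCut})\ \frac{\chi;\Theta,\Gamma\Rightarrow\chi\qquad\Theta,\chi;\Gamma\Rightarrow\Delta}{\Theta;\Gamma\Rightarrow\Delta}$$

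*Proof.* Let $S=(\Theta;\Gamma\Rightarrow\Delta)$. For a sequent $T$, let $T^r$, $T^l$ and $T^s$ be the results of adding $\chi$ to its succedent, antecedent and store respectively.

The primary induction is on $|\chi|$, and its hypothesis (PIH) covers both rules. For fixed $\chi$ we first prove (Cut) for all $S$, and then (LCut). As in [15], each part uses a secondary induction on the termination measure of the conclusion, here $|S|$, with hypothesis SIH. We use (Wkn) silently to match contexts.

**Part A: (Cut).** Let $r_1$ and $r_2$ be the last rules in proofs of $S^r$ and $S^l$. If $T$ is a local premise of $S$, then $T^r$ and $T^l$ are local premises of $S^r$ and $S^l$. They are provable by Lemma 4, so SIH gives $T$. Thus:

$(*)$ *Every local premise of $S$ is provable.*

**(I) $\chi$ is not principal in $r_1$.** If $r_1$ is initial, so is $S$. Otherwise the same rule applies to $S$. Its jump premise, if any, is that of $r_1$, since $\chi$ is discarded there. We conclude by $(*)$.

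In the remaining cases $\chi$ is principal in $r_1$.

**(II) $\chi=p$.** Then $p\in\Gamma$, and (CtrP) turns $S^l$ into $S$.

**(III) $\chi=\varphi\land\psi$ or $\chi=\varphi\lor\psi$.** For conjunction, Lemma 4 gives
$$\Theta;\Gamma\Rightarrow\varphi,\Delta\qquad\quad\Theta;\Gamma\Rightarrow\psi,\Delta\qquad\quad\Theta;\Gamma,\varphi,\psi\Rightarrow\Delta .$$
Two uses of PIH give $S$. Disjunction is dual.

**(IV) $\chi=\varphi\to\psi$ or $\chi=\Box\varphi$.** We first show that

$(**)$ *$\emptyset;\Theta,\Gamma\Rightarrow\chi$ is provable.*

If $\chi=\varphi\to\psi$, the jump premise of $r_1$ is $\emptyset;\Theta,\Gamma,\varphi\Rightarrow\psi$. It serves as both premises of an instance of $({\to}\text{R})$ concluding $(**)$. If $\chi=\Box\varphi$, the premise of $r_1$ is $\emptyset;\Theta,\Gamma^\circ\Rightarrow\varphi$. By $(\boxtimes)$ we get $\emptyset;\Theta^\circ,\Gamma^\circ\Rightarrow\varphi$, and $(\Box\text{R})$ gives $(**)$. We now consider $r_2$.

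**(IV-a) $\chi$ is not principal in $r_2$.** If $r_2$ is initial, so is $S$. Otherwise the same rule applies to $S$, and by $(*)$ we need only prove its jump premise $J$, if it has one.

Unless $r_2$ is $(\Box\text{R})$ and $\chi$ is boxed, the jump premise of $r_2$ is $J^l$. By $(**)$ and Lemma 5(2), $J^r$ is provable. As $|J|<|S|$, SIH gives $J$.

If $r_2$ is $(\Box\text{R})$ and $\chi=\Box\varphi$, then $J$ has the form $\emptyset;\Theta,\Gamma^\circ\Rightarrow\delta$. The premises of $r_1$ and $r_2$ are $\emptyset;\Theta,\Gamma^\circ\Rightarrow\varphi$ and $\emptyset;\Theta,\Gamma^\circ,\varphi\Rightarrow\delta$. So PIH gives $J$.

**(IV-b) $\chi$ is principal in $r_2$.** Then $\chi=\varphi\to\psi$, and the premises of $r_1$ and $r_2$ are:
$$\begin{array}{lll}
(1)\ \ \Theta;\Gamma,\varphi\Rightarrow\psi,\Delta & (2)\ \ \emptyset;\Theta,\Gamma,\varphi\Rightarrow\psi & \\[2pt]
(3)\ \ \Theta;\Gamma,\psi\Rightarrow\Delta & (4)\ \ \Theta,\psi;\Gamma\Rightarrow\varphi,\Delta\quad & (5)\ \ \psi;\Theta,\Gamma\Rightarrow\varphi
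\end{array}$$
We proceed as follows, each step being justified by PIH.
$$\begin{array}{lll}
(6) & \psi;\Theta,\Gamma\Rightarrow\psi & \text{(Cut) on }\varphi\text{, from (5) and (2)}\\
(7) & \Theta;\Gamma\Rightarrow\varphi,\Delta & \text{(LCut) on }\psi\text{, from (6) and (4)}\\
(8) & \Theta;\Gamma,\varphi\Rightarrow\Delta & \text{(Cut) on }\psi\text{, from (1) and (3)}\\
(9) & \Theta;\Gamma\Rightarrow\Delta & \text{(Cut) on }\varphi\text{, from (7) and (8)}
\end{array}$$

**Part B: (LCut).** Consider the last rule $r$ in a proof of $S^s$. Stored formulae are never principal. So if $r$ is initial then $S$ is initial, and otherwise the same rule applies to $S$. Let $T=(\Theta';\Gamma'\Rightarrow\Delta')$ be a premise of that instance.

We claim that $T^s$ is provable. If $T$ is local, then $T^s$ is a premise of $r$. If $T$ is the jump premise, then the jump premise of $r$ is $T^l$, which we weaken to
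$$\Theta',\chi;\Gamma',\chi\Rightarrow\Delta' .$$
Lemma 5(2), applied to $\chi;\Theta,\Gamma\Rightarrow\chi$, gives
$$\Theta',\chi;\Gamma'\Rightarrow\chi,\Delta' .$$
By Part A we may cut on $\chi$, which proves the claim.

Lemma 5(1) gives $\chi;\Theta',\Gamma'\Rightarrow\chi$. Since $|T|<|S|$, SIH applied to this sequent and $T^s$ yields $T$. So all premises of the instance are provable, and hence so is $S$. ∎

The proof is effective. Removing topmost cuts first and applying Theorem 2, we obtain a bound independent of the proof we started from.

**Theorem 5.** *Every proof of $S$ in $\mathsf{LSL}+(\text{Cut})+(\text{LCut})$ can be syntactically transformed into an $\mathsf{LSL}$-proof of $S$, of height at most $|S|+1$ and with at most $3^{|S|}$ leaves.*

## 6 Ordinary sequents

One would like the same results without the store. Call a calculus *ordinary* if its sequents have the form $\Gamma\Rightarrow\Delta$, where $\Delta$ is either always a single formula or always an arbitrary multiset. Such a sequent is valid if $\emptyset;\Gamma\Rightarrow\Delta$ is.

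### 6.1 Strong termination excludes the subformula property

An ordinary schematic calculus *has contexts* if, in each schema, the antecedent of the conclusion contains an unboxed multiset variable occurring nowhere else in the conclusion. In the multi-succedent case we require the same of the succedent. For instance, $\mathsf{G4iSLt}$ has contexts. Enlarging the values of these variables shows:

$(\dagger)$ *If $T$ is a premise of $S$, and $S'$ arises from $S$ by adding box-free formulae, then $S'$ has a premise that includes $T$.*

**Theorem 6.** *Every ordinary analytic schematic calculus with contexts that proves exactly the valid sequents has an infinite branch of backward proof search.*

*Proof.* Provability and validity coincide, so all rule instances preserve validity. Let $k$ be as in Lemma 6. Put $\varphi^{(0)}=\varphi$ and $\varphi^{(i+1)}=\varphi^{(i)}\land\varphi^{(i)}$, and define
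$$\xi_p=p\lor\neg p,\qquad\xi_q=q\lor\neg q,\qquad\tau=\xi_p^{(k)}\land\xi_q^{(k)},\qquad\nu=\neg\tau .$$
In the single-succedent case, the *critical* sequents are the $\nu\Rightarrow\delta$ with $\delta$ a proper subformula of $\nu$. In the multi-succedent case, the only critical sequent is $\nu\Rightarrow\emptyset$.

We show that every critical sequent has a premise which includes a critical sequent. All sequents reached from a critical one are box-free, so $(\dagger)$ then produces an infinite branch.

Let $S$ be critical. It is valid, since $\neg\neg\tau$ is an intuitionistic theorem. So it is the conclusion of an instance whose premises are valid. By symmetry between $p$ and $q$, we may assume that its succedent is empty, or is $\tau$, or is $q$-free. Then $\xi_q$ occurs in $S$ only at depth greater than $k$. By Lemma 6(1), each formula in a premise is $\nu$, or is $q$-free, or is one of $\tau,\xi_q^{(1)},\dots,\xi_q^{(k)}$. Call these last formulae *strong*; each implies $\xi_q$.

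Replace $\xi_q$ by $\bot$, which gives another instance by Lemma 6(2). The formula $\nu$ becomes a theorem, strong formulae become equivalent to $\bot$, and $q$-free formulae are unchanged. No subformula of $\xi_p^{(k)}$ is a theorem, so the new conclusion is invalid. Hence some premise $\Pi\Rightarrow\Lambda$ becomes invalid. It follows that $\nu\notin\Lambda$ and that $\Pi$ contains no strong formula.

Suppose that $\nu\notin\Pi$. Then $\Pi$ is $q$-free, and some world $w$ forces $\Pi$ but no $q$-free member of $\Lambda$. Make $q$ true throughout the model. Glue a root $\rho$ below $w$, at which the same variables hold as at $w$, except for $q$. By induction on formulae, $\rho$ and $w$ agree on all box-free, $q$-free formulae. Moreover $\rho\nVdash\xi_q$, so $\rho$ forces no strong formula. Thus $\rho$ refutes $\Pi\Rightarrow\Lambda$, contradicting its validity.

Therefore $\nu\in\Pi$ and $\nu\notin\Lambda$, so this premise includes a critical sequent. ∎

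The argument uses no boxes, and so applies equally to intuitionistic propositional logic.

### 6.2 A linear bound without the subformula property

Let $\mathsf{G4iSLh}$ be $\mathsf{G4iSLt}$ with the following four changes, where $r$ is a variable not occurring in the conclusion. The first two follow Hudelmaier [11]. The last two delete the diagonal formula. The right premises of the two binary rules, $\Gamma,\chi\Rightarrow\delta$ and $\Gamma,\psi\Rightarrow\delta$, stay as they are.

| Conclusion | (Left) premise in $\mathsf{G4iSLt}$ | Replaced by |
|---|---|---|
| $\Gamma,(\varphi\lor\psi)\to\chi\Rightarrow\delta$ | $\Gamma,\varphi\to\chi,\psi\to\chi\Rightarrow\delta$ | $\Gamma,\varphi\to r,\psi\to r,r\to\chi\Rightarrow\delta$ |
| $\Gamma,(\varphi\to\psi)\to\chi\Rightarrow\delta$ | $\Gamma,\psi\to\chi\Rightarrow\varphi\to\psi$ | $\Gamma,\varphi,\psi\to r,r\to\chi\Rightarrow r$ |
| $\Gamma,\Box\varphi\to\psi\Rightarrow\delta$ | $\Gamma^\circ,\psi,\Box\varphi\Rightarrow\varphi$ | $\Gamma^\circ,\psi\Rightarrow\varphi$ |
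| $\Gamma\Rightarrow\Box\varphi$ | $\Gamma^\circ,\Box\varphi\Rightarrow\varphi$ | $\Gamma^\circ\Rightarrow\varphi$ |

The other rules are the usual single-succedent ones for $\bot$, variables, $\land$, $\lor$ and right implication, together with
$$(p{\to}\text{L})\ \frac{\Gamma,p,\varphi\Rightarrow\delta}{\Gamma,p,p\to\varphi\Rightarrow\delta}\qquad\qquad(\land{\to}\text{L})\ \frac{\Gamma,\varphi\to(\psi\to\chi)\Rightarrow\delta}{\Gamma,(\varphi\land\psi)\to\chi\Rightarrow\delta}$$

**Theorem 7.** *The calculus $\mathsf{G4iSLh}$ proves exactly the valid sequents $\Gamma\Rightarrow\varphi$, and hence admits cut. Every backward branch from $S$ has at most $3|S|$ applications of non-initial rules.*

*Proof.* Give each occurrence of $\Box$, $\land$ and $\lor$ the weight $1$, $2$ and $3$ respectively. Give $\to$ the weight $2$ in positive position and $1$ in negative position. All rules preserve the polarities of their component formulae. In the first two rows of the table, the weight of the displayed connectives drops from $4$ to $3$ and from $3$ to $2$. In $(\land{\to}\text{L})$ it drops from $3$ to $2$. Every other premise loses a connective and gains none. This proves the bound.

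In each row, the new premise is valid iff the old one is. In the first two rows, the old premise yields the new one by intuitionistic reasoning. For the converse, substitute $\chi$ for $r$ in the first row and $\psi$ for $r$ in the second. In the last two rows, use the Strong Löb axiom and weakening.

By [15], $\mathsf{G4iSLt}$ proves exactly the valid sequents $\Gamma\Rightarrow\varphi$. So the rules of $\mathsf{G4iSLh}$ preserve validity, and every valid sequent is the conclusion of one of them with valid premises. Completeness follows by induction on weight. ∎

## 7 Uniform Lyndon interpolation

Fix finite sets $X,Y$ of variables. Let $\mathcal L$ be the set of formulae in which no variable of $X$ occurs positively and no variable of $Y$ occurs negatively. Define $\mathcal L^*$ in the same way with $X$ and $Y$ exchanged. The case $X=Y$ below is ordinary uniform interpolation.

**Theorem 8.** *Given $\varphi$ with $n$ symbols, one can compute in time $2^{O(n)}$ formulae $\varepsilon\in\mathcal L$ and $\alpha\in\mathcal L^*$, represented with shared subformulae, such that:*

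1. *for all $\psi\in\mathcal L$, we have $\vdash\varphi\to\psi$ iff $\vdash\varepsilon\to\psi$;*
2. *for all $\psi\in\mathcal L^*$, we have $\vdash\psi\to\varphi$ iff $\vdash\psi\to\alpha$;*
3. *a variable occurs in $\varepsilon$ or $\alpha$ with a given polarity only if it does so in $\varphi$;*
4. *$\varepsilon$ and $\alpha$ have $O(n3^n)$ distinct subformulae.*

We define the interpolants by recursion on proof search, following Pitts [14]. We verify them using bisimulations [9,16], in the polarised form of Kurahashi [12].

### 7.1 Variants

A *bisimulation* is a relation $Z$ between two models that satisfies the back and forth conditions for both $\le$ and $R$, and such that $vZv'$ implies:

- if $q\notin X$ and $v'\Vdash q$, then $v\Vdash q$;
- if $q\notin Y$ and $v\Vdash q$, then $v'\Vdash q$.

We then call $v'$ a *variant* of $v$. By simultaneous induction on formulae, members of $\mathcal L$ are preserved from $v'$ to $v$, and members of $\mathcal L^*$ from $v$ to $v'$.

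**Lemma 7.** *Let $S=(\Theta;\Gamma\Rightarrow\Delta)$ be flat. Some variant of $v$ refutes $S$ provided that:*

1. *$v$ forces each variable that is a member of $\Gamma\setminus X$, and none that is a member of $\Delta\setminus Y$;*
2. *every $u>v$ has a variant forcing $\Theta,\Gamma$;*
3. *every $u$ with $vRu$ has a variant forcing $\Theta,\Gamma^\circ$;*
4. *every jump premise of $S$ is refuted by a variant of some $u\ge v$, with $vRu$ if the premise comes from $(\Box\text{R})$.*

*Proof.* List the variants given by (2)–(4) as $w_i$, where $u_iZ_iw_i$ and $u_i\ge v$. Mark as modal those from (3), and those from (4) for $(\Box\text{R})$. Thus $vRu_i$ whenever $w_i$ is modal. Let
$$V=\{q: q\in\Gamma\}\cup\{q\notin Y: v\Vdash q\}.$$
Every $w_i$ forces $\Theta,\Gamma$, using Lemma 1(3), and hence also forces $V$. No member of $\Delta$ is in $V$, by (1) and because $S$ is not initial. So by Lemma 2, the root $\rho$ of the gluing refutes $S$.

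Let $Z$ consist of $(v,\rho)$ and the $Z_i$, restricted to the worlds kept in the gluing. Only $(v,\rho)$ needs checking. The conditions on variables hold by (1) and the choice of $V$. The forth conditions hold by (2) and (3).

For the back condition for $\le$, any $u'>\rho$ satisfies $u'\ge w_i$ for some $i$, so is matched by some $u\ge u_i\ge v$. For $R$, let $\rho Ru'$. If $u'\ge w_i$ with $w_i$ modal, then $u'$ is matched by some $u$ with $vRu_i\le u$. If $w_iRu'$, it is matched by some $u$ with $v\le u_iRu$. In both cases $vRu$. ∎

### 7.2 The interpolants

We define formulae $E(\Gamma)$ and $A(S)$ by recursion on $|\cdot|$. For each size we define $E$ first and $A$ second.

**Definition of $E(\Gamma)$.** If $\bot\in\Gamma$, put $E(\Gamma)=\bot$. Otherwise, if $\Gamma$ has a conjunction or disjunction as a member, choose one and put
$$E(\Gamma_0,\varphi\land\psi)=E(\Gamma_0,\varphi,\psi),\qquad E(\Gamma_0,\varphi\lor\psi)=E(\Gamma_0,\varphi)\lor E(\Gamma_0,\psi).$$
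In the remaining case put
$$E(\Gamma)=\bigwedge_{q\in\Gamma\setminus X}q\ \land\ B\ \land\bigwedge_{\Gamma=\Gamma_0,\varphi\to\psi}\big(A(\psi;\Gamma_0\Rightarrow\varphi)\to E(\Gamma_0,\psi)\big),$$
where $B=\Box E(\Gamma^\circ)$ if $\Gamma$ has a boxed member, and $B=\top$ otherwise.

**Definition of $A(S)$, for $S=(\Theta;\Gamma\Rightarrow\Delta)$.** Let $L$ be the conjunction of the $A(T)$ over all local premises $T$ of $S$. If $S$ is initial, put $A(S)=\top$. If it is neither initial nor flat, put $A(S)=L$. If it is flat, put
$$A(S)=L\land(G\to F),$$
where
$$F=\bigvee_{q\in\Delta\setminus Y}q\ \lor\ \bigvee_{J}A(J)\ \lor\ \bigvee_{K}\Box A(K),\qquad G=\bigwedge_{q\in\Gamma\setminus X}q\ \land\ \Box E(\Theta,\Gamma^\circ)\ \land\ \big(F\to E(\Theta,\Gamma)\big).$$
Here $J$ ranges over the jump premises of $S$ from the implication rules, and $K$ over those from $(\Box\text{R})$.

**Lemma 8.** *For every world $w$:*

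- **(E1)** *if $w\Vdash\Gamma$, then $w\Vdash E(\Gamma)$;*
- **(E2)** *if $w\Vdash E(\Gamma)$, then some variant of $w$ forces $\Gamma$;*
- **(A1)** *if $w$ refutes $S$, then $w\nVdash A(S)$;*
- **(A2)** *if $w\nVdash A(S)$, then some variant of some $v\ge w$ refutes $S$.*

*Proof.* We use induction along the recursion. For $E$, only the last clause of the definition needs an argument.

**(E1)** The variables are clear, and $B$ follows from the induction hypothesis. Let $v\ge w$ force $A(J)$, where $J=(\psi;\Gamma_0\Rightarrow\varphi)$. If $v\nVdash\varphi$, then a maximal $u\ge v$ not forcing $\varphi$ refutes $J$. This contradicts (A1) and persistence. So $v$ forces $\varphi$, hence $\psi$, hence $E(\Gamma_0,\psi)$.

**(E2)** We use an inner induction on the number of worlds above $w$. If $w$ forces some $A(\psi;\Gamma_0\Rightarrow\varphi)$, then it forces $E(\Gamma_0,\psi)$. So a variant of $w$ forces $\Gamma_0,\psi$, and therefore $\Gamma$.

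Otherwise, apply Lemma 7 to $w$ and the flat sequent $\emptyset;\Gamma\Rightarrow\emptyset$. Condition (1) is clear, and (2) is the inner induction hypothesis. Condition (3) follows from $B$ if $\Gamma$ has a boxed member, and from (2) if not. Condition (4) follows from (A2).

**(A1)** The sequent $S$ is not initial. If $w$ refutes a local premise of $S$, then $w\nVdash L$. Otherwise, by Lemma 1(1), $S$ is flat, each $J$ is refuted above $w$, and each $K$ is refuted at an $R$-successor of $w$. So $w\nVdash F$.

By (E1), all $v>w$ force $E(\Theta,\Gamma)$, and all $R$-successors of $w$ force $E(\Theta,\Gamma^\circ)$. As $w\nVdash F$, it follows that $w\Vdash G$. Thus $w\nVdash G\to F$.

**(A2)** If $w\nVdash L$, use the induction hypothesis and Lemma 1(2). Otherwise $S$ is flat, and we take a maximal $v\ge w$ forcing $G$ but not $F$. All $u>v$ force $F$, hence $E(\Theta,\Gamma)$.

We apply Lemma 7 to $v$. Condition (1) is read off from $G$ and $F$, and (2) and (3) follow from (E2). Condition (4) follows from $v\nVdash F$ and (A2) for the jump premises. For the premises $K$ we use that the $R$-successors of $v$ are upward closed. ∎

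*Proof of Theorem 8.* Put $\varepsilon=E(\varphi)$ and $\alpha=A(\emptyset;\emptyset\Rightarrow\varphi)$. By induction, $E(\Gamma)\in\mathcal L$ and $A(S)\in\mathcal L^*$, and their variables occur only with polarities they have in $\bigwedge\Gamma$ and $S$ respectively. Note here that both occurrences of $F$ in $G\to F$ are positive. This gives (3).

By (E1) and (A1) we have $\vdash\varphi\to\varepsilon$ and $\vdash\alpha\to\varphi$, giving the right-to-left directions of (1) and (2).

Let $\psi\in\mathcal L$ with $\vdash\varphi\to\psi$, and let $w\Vdash\varepsilon$. By (E2), a variant of $w$ forces $\varphi$, hence $\psi$. So $w\Vdash\psi$. Next let $\psi\in\mathcal L^*$ with $\vdash\psi\to\varphi$, and let $w\Vdash\psi$. Every variant of every $v\ge w$ forces $\psi$, hence $\varphi$. So $w\Vdash\alpha$ by (A2).

Finally, all arguments of recursive calls consist of disjoint subformula occurrences of $\varphi$. As in Theorem 2(2), there are $O(3^n)$ of them. Each contributes $O(n)$ new subformulae, which gives (4) and the time bound. ∎

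Replacing boxed subformulae by $\top$ amounts to evaluating in models with $R=\emptyset$. So Theorem 8 gives the same bounds for intuitionistic propositional logic, where uniform Lyndon interpolation itself is known [1].

### 7.3 The size is optimal

Exponential lower bounds for interpolants in classical modal logics are proved in [3]. In our setting a short counting argument suffices.

**Theorem 9.** *For $n\ge1$, let $X=Y=\{r_1,\dots,r_n\}$ and*
$$\varphi_n=\bigwedge_{i=1}^n\big((a_i\to r_i)\lor(b_i\to r_i)\big)\ \land\ \neg\bigwedge_{i=1}^n r_i .$$
*Every $\varepsilon\in\mathcal L$ satisfying Theorem 8(1) for $\varphi_n$ has at least $2^n$ distinct subformulae.*

*Proof.* Let $s$ range over the $2^n$ tuples with $s_i\in\{a_i,b_i\}$, and put $\theta=\bigvee_s\neg\bigwedge_i s_i$. Then $\vdash\varphi_n\to\theta$, so $\vdash\varepsilon\to\theta$. Conversely, substituting $s_i$ for $r_i$ in $\vdash\varphi_n\to\varepsilon$ gives $\vdash\neg\bigwedge_i s_i\to\varepsilon$ for each $s$. So $\varepsilon$ and $\theta$ are equivalent.

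Let $M$ have $R=\emptyset$, a root forcing no variable, and one leaf for each $s$, forcing exactly $s_1,\dots,s_n$. Then $\theta$ fails at the root, but holds there once any one leaf is deleted.

For each implication that is a subformula of $\varepsilon$ and fails at some leaf, select such a leaf. If $\varepsilon$ has fewer than $2^n$ subformulae, some leaf is not selected, and we delete it. Each of these implications holds at all remaining leaves iff it held at all leaves. Boxed formulae hold everywhere. By induction, every subformula of $\varepsilon$ keeps its truth value at the root, a contradiction. ∎

## 8 Conclusion

The calculus $\mathsf{LSL}$ keeps the strong termination and direct cut-elimination of $\mathsf{G4iSLt}$. It adds the subformula property, and lowers the length of search branches from exponential to linear, which is optimal. For schematic calculi with contexts, Theorem 6 shows that these properties require more than ordinary sequents. The calculus also yields uniform Lyndon interpolants of optimal size, up to a constant in the exponent.

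Unlike those of [15], our proofs have not been formalised. For $\mathsf{G4iSLh}$ we derived the admissibility of cut from completeness, and a direct procedure remains to be given. We also leave open whether $\mathsf{iGL}$ has a linear calculus of this kind. Our modal rule depends on the completeness axiom, which $\mathsf{iGL}$ lacks.
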